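\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zd}{\zeta_{\mathrm{FKMT}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\grt}{\mathfrak{grt}_1}
\DeclareMathOperator{\ad}{ad}

\title[Desingularized values at positive integers]
{Multiple zeta values are linear combinations of desingularized values of bounded depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furusho, Komori, Matsumoto and Tsumura turned the multiple zeta function into an entire function by applying a difference operator to it. Komiyama showed that the values of this entire function at negative integers are equivalent to renormalized values. We prove a counterpart at positive integers. Every multiple zeta value of depth $n$, whatever its weight, is a rational linear combination of desingularized values of depth at most $\max\{n,n(n+1)/4\}$. Modulo products, depth $n$ suffices as soon as the weight exceeds $n(n+1)/2$. The proof combines the pentagon equation with the ideal generated by the cuts of a complete graph.
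\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The {\it multiple zeta function} (MZF for short)
\[
\zeta(s_1,\dots,s_n):=\sum_{0<m_1<\cdots<m_n}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}}
\]
goes back to Euler for $n\leq2$. Its value at positive integers $k_1,\dots,k_n$ with $k_n\geq2$ is a {\it multiple zeta value} (MZV for short) of {\it weight} $k_1+\cdots+k_n$ and {\it depth} $n$. Zhao (\cite{Zhao}) and Akiyama, Egami and Tanigawa (\cite{AET}) continued the MZF meromorphically to $\mathbb{C}^n$. For $n\geq2$ it has infinitely many polar hyperplanes.

Furusho, Komori, Matsumoto and Tsumura (\cite{FKMT}) found a finite combination of shifted MZFs, with polynomial coefficients, in which all these poles cancel. This is the {\it desingularized MZF} $\zd(s_1,\dots,s_n)$; for instance $\zd(s)=(1-s)\zeta(s)$. If it is to replace the MZF, one needs to know how much arithmetic it retains. At non-positive integers, Komiyama (\cite{K1}) proved that its values and the renormalized values of Ebrahimi-Fard, Manchon and Singer (\cite{EMS}) are linear combinations of each other. He later related the latter to renormalized values of harmonic type (\cite{K2}). At other integer points, the desingularized values of depth two were studied in \cite{FKMT2}, and Komiyama and Shinohara (\cite{KS}) obtained shuffle product formulas.

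Here we ask whether the MZVs themselves can be recovered from the desingularized values at positive integers. This is not a formal inversion. There are $\binom{k-2}{n-1}$ indices of MZVs of weight $k$ and depth $n$. Modulo lower depth, the desingularized values of that weight and depth supply at most $\binom{k-n-1}{n-1}$ independent combinations of them, and none if $k<2n$ (Proposition \ref{prop:des}). The rest must come from relations among MZVs.

Let $\cZ_n$ be the $\Q$-span of $1$ and the MZVs of depth at most $n$. Let $\cD_n$ be the $\Q$-span of $1$ and the values $\zd(k_1,\dots,k_r)$ with $r\leq n$ and $k_1,\dots,k_r\in\mathbb{N}$. (Note that $\zd(1)=-1$.) Put
\[
d(n):=n\quad(n\leq4),\qquad d(n):=\left\lfloor \frac{n(n+1)}{4}\right\rfloor\quad(n\geq5).
\]
Our main theorem says that nothing is lost, and that the depth needed does not depend on the weight.

\medskip\noindent
{\bf Theorem \ref{thm:main}.} {\it For $n\in\mathbb{N}$, we have $\cD_n\subset\cZ_n\subset\cD_{d(n)}$. In particular, the desingularized values at positive integers span the algebra of all MZVs.}

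\medskip
In all but finitely many weights, the depth does not increase at all modulo products.

\medskip\noindent
{\bf Corollary \ref{cor:large}.} {\it Every MZV of depth $n$ and weight $k>n(n+1)/2$ is a $\Q$-linear combination of desingularized values of depth at most $n$ and of products of two MZVs whose depths add up to at most $n$.}

\medskip
The closest earlier result is the theorem of Hirose, Maesaka, Seki and Watanabe (\cite{HMSW}) that the MZVs with no entry $1$ span all MZVs over $\mathbb{Z}$. Over $\Q$ this also follows from Brown's theorem (\cite{Br}). In terms of the integrals $I(P)$ of \eqref{eq:I}, their spanning set corresponds to the polynomials $P$ divisible by $(T_1-T_2)\cdots(T_{n-1}-T_n)T_n$. The desingularized values correspond to the polynomials divisible by $T_1\cdots T_n$. For $n\geq 2$ neither ideal contains the other.

The main new step is Theorem \ref{thm:large}. We show that the pentagon equation carries the ideal of any cut of the complete graph on $\{0,\dots,n\}$ into the ideal $(T_1\cdots T_n)$. By a lemma from the theory of box splines (\cite{DM}), the cuts generate all polynomials of large degree. For the finitely many remaining weights we use Willwacher's description (\cite{W}) of the Grothendieck--Teichm\"uller Lie algebra over $\F_2$, which grew out of OpenAI's proof (\cite{OAI}) of the Deligne--Drinfeld conjecture. We do not obtain the equality $\cZ_n=\cD_n$ for $n\geq5$.

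The paper is organized as follows. In \S\ref{sec:1} we describe $\cD_n$ by iterated integrals. In \S\ref{sec:2} we derive an explicit family of congruences from the pentagon equation (Proposition \ref{prop:cong}) and treat small weights (Proposition \ref{prop:small}). In \S\ref{sec:3} we prove the main results.

\section{Desingularizations}\label{sec:1}
In \S\ref{ss:11} we recall the integral expression of the desingularized MZF. In \S\ref{ss:12} we determine the span of its values at positive integers.

\subsection{The desingularized MZF}\label{ss:11}
We put
\[
\omega(T):=\frac{1}{e^T-1},\qquad h(T):=\frac{d}{dT}\bigl(T\omega(T)\bigr)=\frac{(1-T)e^T-1}{(e^T-1)^2}.
\]
By \cite[Theorem 3.4]{FKMT}, the desingularized MZF is the entire function
\[
\zd(s_1,\dots,s_n)=\prod_{j=1}^n\frac{1}{(e^{2\pi is_j}-1)\Gamma(s_j)}\int_{\mathcal{C}^n}\prod_{j=1}^n h(t_j+\cdots+t_n)\,t_j^{s_j-1}dt_j ,
\]
where $\mathcal{C}$ is a Hankel contour around $[0,\infty)$. The function $h$ is holomorphic near $[0,\infty)$ and decays exponentially. So when all $s_j$ have positive real part, the contours can be shrunk onto the real axis.

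We use the variables $T_j:=t_j+\cdots+t_n$, which range over $\Delta_n:=\{T_1>\cdots>T_n>0\}$. For $\mathbf{k}=(k_1,\dots,k_n)\in\mathbb{N}^n$ we put
\[
P_{\mathbf{k}}:=\prod_{j=1}^n\frac{(T_j-T_{j+1})^{k_j-1}}{(k_j-1)!}\qquad(T_{n+1}:=0).
\]
These polynomials form a basis of $\Q[T_1,\dots,T_n]$, and those with $k_n\geq2$ form a basis of the ideal $(T_n)$. We obtain
\begin{equation}\label{eq:des}
\zd(\mathbf{k})=\int_{\Delta_n}P_{\mathbf{k}}\prod_{j=1}^n h(T_j)\,dT_j .
\end{equation}
For $P\in\Q[T_1,\dots,T_n]$ divisible by $T_n$, we define
\begin{equation}\label{eq:I}
I(P):=\int_{\Delta_n}P\prod_{j=1}^n\omega(T_j)\,dT_j .
\end{equation}
The number $n$ of variables is always regarded as part of the datum $P$. Expanding $\omega$ as a geometric series gives $I(P_{\mathbf{k}})=\zeta(\mathbf{k})$ for $k_n\geq2$. Hence $I(P)\in\cZ_n$. The change of basis between the $P_{\mathbf{k}}$ and the monomials is the usual one in the theory of double shuffle relations (\cite{IKZ}).

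\subsection{Desingularized values at positive integers}\label{ss:12}

\begin{prop}\label{prop:des}
The space $\cD_n$ is spanned by $1$ and the numbers
\begin{equation}\label{eq:pos}
I(T_1^{a_1}\cdots T_r^{a_r})\qquad(r\leq n,\ a_1,\dots,a_r\geq1).
\end{equation}
We have $\cD_n\subset\cZ_n$ and $\cD_p\cD_q\subset\cD_{p+q}$. Moreover, for $\mathbf{k}\in\mathbb{N}^n$,
\begin{equation}\label{eq:top}
\zd(\mathbf{k})\equiv(-1)^nI\bigl(T_1\cdots T_n\,\partial_{T_1}\cdots\partial_{T_n}P_{\mathbf{k}}\bigr)\pmod{\cD_{n-1}}.
\end{equation}
\end{prop}

\begin{proof}
Let $\cR$ be the space of functions in $\omega\,\Q[T,\omega]$ with no pole at $T=0$. It is closed under products. It is also closed under differentiation, because $\omega'=-\omega-\omega^2$. Its elements decay exponentially and take rational values at $0$. Let $\cJ_n$ be the $\Q$-span of $1$ and the integrals
\[
J(F_1,\dots,F_r):=\int_{\Delta_r}\prod_{j=1}^rF_j(T_j)\,dT_j\qquad(r\leq n,\ F_j\in\cR).
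\]
The shuffle product of iterated integrals gives $\cJ_p\cJ_q\subset\cJ_{p+q}$.

Let $\cR':=\{G'\mid G\in\cR\}$. If $F_j=G'\in\cR'$, then integration over $T_j$ produces $G(T_{j-1})-G(T_{j+1})$. Here the first term is $0$ when $j=1$, and the second is rational when $j=n$. So $J(F_1,\dots,F_n)\in\cJ_{n-1}$, and $J$ induces a surjection
\[
(\cR/\cR')^{\otimes n}\longrightarrow\cJ_n/\cJ_{n-1}.
\]

The identity $(T^a\omega^m)'=aT^{a-1}\omega^m-mT^a(\omega^m+\omega^{m+1})$ allows us to lower the degree in $\omega$. Thus any $F\in\cR$ can be written as $G'+p(T)\omega$ with $G\in\omega\,\Q[T,\omega]$ and $p\in\Q[T]$. Taking residues at $0$ gives $p(0)=0$. Then $G'$ has no pole at $0$, so $G\in\cR$. Hence the functions $T^a\omega$ with $a\geq1$ span $\cR/\cR'$. Since
\begin{equation}\label{eq:parts}
T^ah=(T^{a+1}\omega)'-aT^a\omega\qquad(a\geq0),
\end{equation}
the functions $T^ah$ also span $\cR/\cR'$.

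By induction on $n$, the space $\cJ_n$ is therefore spanned by $1$ and the numbers \eqref{eq:pos}. In the same way it is spanned by $1$ and the numbers $J(T^{a_1}h,\dots,T^{a_r}h)$ with $r\leq n$ and $a_j\geq0$. By \eqref{eq:des} the latter span is $\cD_n$. Finally, \eqref{eq:top} follows from \eqref{eq:des} and \eqref{eq:parts}.
\end{proof}

Our task is thus to eliminate from \eqref{eq:I} all monomials in which some variable does not occur.

\section{The pentagon equation}\label{sec:2}
In \S\ref{ss:21} we view the numbers $I(P)$ as coefficients of the Drinfeld associator. In \S\ref{ss:22} we prove the congruences on which the main theorem rests. In \S\ref{ss:23} we prove a spanning result without control of the depth, which will be used in small weights.

\subsection{Algebraic framework}\label{ss:21}
Let $\Phi(x,y)\in\mathbb{R}\langle\!\langle x,y\rangle\!\rangle$ be the Knizhnik--Zamolodchikov associator of Drinfeld (\cite{Dr}). It is group-like and has no linear term. For $k_n\geq2$, its coefficient of $x^{k_n-1}y\cdots x^{k_1-1}y$ is $(-1)^n\zeta(k_1,\dots,k_n)$. It satisfies the {\it pentagon equation}
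\begin{multline}\label{eq:pent}
\Phi(t_{01},t_{12}+t_{13})\,\Phi(t_{02}+t_{12},t_{23})\\
=\Phi(t_{12},t_{23})\,\Phi(t_{01}+t_{02},t_{13}+t_{23})\,\Phi(t_{01},t_{12}).
\end{multline}
This holds in the completed enveloping algebra of the Lie algebra $\mathfrak{t}_4$ with generators $t_{ij}=t_{ji}$ $(0\leq i\neq j\leq3)$ and relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct $i,j,k,l$.

The {\it weight} of a word in $x,y$ is its length, and its {\it depth} is its degree in $y$. The elements $y_j:=\ad_x^j(y)$ $(j\geq0)$ freely generate a subalgebra of the free algebra on $x,y$, over any field. This subalgebra contains all Lie polynomials of weight at least $2$. So $\Phi$ is a series in the $y_j$.

Put $y(T):=\sum_{j\geq0}y_jT^j/j!=e^{Tx}ye^{-Tx}$. A polynomial $P\in\Q[T_1,\dots,T_n]$ defines a linear form $\langle P,\cdot\rangle$ on series in the $y_j$. It vanishes in depths other than $n$, and is given in depth $n$ by
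\[
\langle P,\ y(T_n)\cdots y(T_1)\rangle=P(T_1,\dots,T_n).
\]
The coefficient of $x^{k_n-1}y\cdots x^{k_1-1}y$ in $y(T_n)\cdots y(T_1)$ is $P_{\mathbf{k}}$. Hence $\langle P_{\mathbf{k}},\cdot\rangle$ extracts the coefficient of this word, and the formula
\[
I(P):=(-1)^n\langle P,\Phi\rangle
\]
extends \eqref{eq:I} to all polynomials.

For $k\geq1$, let $V_{k,n}$ be the $\Q$-span of the coefficients of $\Phi$ of weight $k$ and depth at most $n$. By shuffle regularization (\cite{IKZ}), it is the span of the MZVs of weight $k$ and depth at most $n$. We put
\[
N_{k,n}:=V_{k,n-1}+\sum_{\substack{i+j=k,\ p+q\leq n\\ i,j,p,q\geq1}}V_{i,p}V_{j,q}.
\]

\subsection{An explicit family of congruences}\label{ss:22}
Consider the free algebra $\mathcal{F}:=\Q\langle z,a,b\rangle$. The weight of a word of $\mathcal{F}$ is its length, and its depth is the number of its letters $a$ and $b$. Put
\[
a(T):=e^{-T\ad_z}(a),\qquad b(T):=e^{-T\ad_z}(b).
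\]
The coefficients of these two series freely generate a subalgebra of $\mathcal{F}$. We define derivations $\delta_a,\delta_b,\gamma$ of $\mathcal{F}$, all killing $z$, by
\begin{align*}
\delta_a(a)&=-[z,a],&\delta_b(a)&=0,&\gamma(a)&=[a,b],\\
\delta_a(b)&=0,&\delta_b(b)&=-[z,b],&\gamma(b)&=[b,a].
\end{align*}
We have $e^{T\delta_a}a(U)=a(U+T)$ and $e^{T\delta_a}b(U)=b(U)$, and $\gamma$ commutes with $\ad_z$. So the derivation $\gamma(T):=e^{T\delta_a}\gamma e^{-T\delta_a}$ satisfies
\begin{equation}\label{eq:gamma}
\gamma(T)a(U)=[a(U),b(U-T)],\qquad\gamma(T)b(U)=[b(U),a(U+T)].
\end{equation}
Write $L_f$ for left multiplication by $f$, and put $Y(T):=L_{a(T)}+\gamma(T)$. By \eqref{eq:gamma}, the series
\begin{equation}\label{eq:Y}
Y(T_n)\cdots Y(T_1)\cdot1
\end{equation}
is a finite signed sum of products $c_n(U_n)\cdots c_1(U_1)$, where $c_i\in\{a,b\}$ and each $U_i$ is an integral linear form in $T_1,\dots,T_n$.

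\begin{definition}
Let $P\in\Q[T_1,\dots,T_n]$ and $S\subset\{1,\dots,n\}$. We denote by $P^S$ the polynomial obtained from \eqref{eq:Y} by the replacement
\begin{equation}\label{eq:phi}
c_n(U_n)\cdots c_1(U_1)\longmapsto
\begin{cases}P(U_1,\dots,U_n)&\text{if }\{i\mid c_i=a\}=S,\\0&\text{otherwise.}\end{cases}
\end{equation}
If $P$ is homogeneous, then so is $P^S$, of the same degree.
\end{definition}

The following congruences are in the spirit of the confluence relations of Hirose and Sato (\cite{HS}).

\begin{prop}\label{prop:cong}
Let $k>n$, let $P\in\Q[T_1,\dots,T_n]$ be homogeneous of degree $k-n$, and let $S\neq\emptyset$. Then
\[
I(P)\equiv I(P^S)\pmod{N_{k,n}}.
\]
\end{prop}

\begin{proof}
The Lie algebra $\mathfrak{t}_4$ is the semidirect product of the free Lie algebra on $z=t_{03}$, $a=t_{13}$, $b=t_{23}$ with the subalgebra generated by $t_{01},t_{02},t_{12}$ (\cite{Dr}). It therefore acts on $\mathcal{F}$, the first factor by left multiplication and the second by derivations. The defining relations give
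\begin{gather*}
t_{13}=L_a,\qquad t_{23}=L_b,\qquad t_{12}=\gamma,\\
t_{01}=\delta_a+\varepsilon_a,\qquad t_{02}=\delta_b+\varepsilon_b,
\end{gather*}
where $\varepsilon_c$ is the derivation sending $z$ to $[z,c]$ and killing $a$ and $b$. Each of these operators raises the weight by one. The operators $\delta_a,\delta_b$ preserve the depth, while $L_a,L_b,\gamma,\varepsilon_a,\varepsilon_b$ raise it by one.

The rule \eqref{eq:phi} defines a linear form on the subalgebra generated by the coefficients of $a(T)$ and $b(T)$, supported in weight $k$ and depth $n$. Extend it to a linear form $\varphi$ on $\mathcal{F}$ supported in the same weight and depth. We let both sides of \eqref{eq:pent} act on $1$ and apply $\varphi$.

The factor $\Phi(t_{01},t_{12})$ fixes $1$, so two factors remain on each side. Expand them in words in the $y_j$. In any of the four factors, a word of weight $i$ and depth $p$ raises the weight by $i$ and the depth by at least $p$. Hence the terms involving two non-empty words lie in $N_{k,n}$. So do the terms involving one word of depth less than $n$.

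There remain the terms involving one word of weight $k$ and depth $n$. Those from $\Phi(t_{12},t_{23})$ vanish, since there such a word raises the depth by $k>n$. In the other three factors, only the part of the image of $y(T)$ that raises the depth by exactly one contributes. This part is
\[
\begin{array}{ll}
Y(T)&\text{for }\Phi(t_{01},t_{12}+t_{13}),\\[2pt]
L_{b(T)}&\text{for }\Phi(t_{02}+t_{12},t_{23}),\\[2pt]
L_{a(T)+b(T)}&\text{for }\Phi(t_{01}+t_{02},t_{13}+t_{23}).
\end{array}
\]
Substitute these into $y(T_n)\cdots y(T_1)$, act on $1$ and apply $\varphi$. We get $P^S$, $0$ and $P$ respectively, the second because $S\neq\emptyset$. Therefore $\langle P^S,\Phi\rangle\equiv\langle P,\Phi\rangle$ modulo $N_{k,n}$.
\end{proof}

\begin{example}\label{ex:two}
For $n=2$, the series \eqref{eq:Y} is $a(T_2)a(T_1)+[a(T_1),b(T_1-T_2)]$. Thus
\[
P^{\{1\}}=-P(T_1,T_1-T_2),\qquad P^{\{2\}}=P(T_1-T_2,T_1).
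\]
For $S=\{1\}$ and $P=P_{(k_1,k_2)}$ with $k_1,k_2\geq2$, the congruence reads $\zeta(k_1,k_2)\equiv-\zeta(k_2,k_1)$, in agreement with the harmonic product.
\end{example}

For a non-empty subset $S\subset\{1,\dots,n\}$ we define the {\it cut polynomial}
\[
C_S:=\prod_{i\in S}T_i\prod_{\substack{i\in S\\ j\in\{1,\dots,n\}\setminus S}}(T_i-T_j).
\]

\begin{lem}\label{lem:div}
Let $m\geq1$. If $C_S^m$ divides $P$, then $(T_1\cdots T_n)^m$ divides $P^S$.
\end{lem}

\begin{proof}
Fix $l$ and a term $c_n(U_n)\cdots c_1(U_1)$ of \eqref{eq:Y} with $\{i\mid c_i=a\}=S$. By \eqref{eq:gamma}, this term is built up by inserting one factor for each operator $Y(T_j)$, and the factors already present are never altered. The operator $Y(T_l)$ does one of three things: it inserts $a(T_l)$, or it inserts $b(U-T_l)$ next to some $a(U)$, or it inserts $a(U+T_l)$ next to some $b(U)$. So $T_l$ equals $U_i$ for some $i\in S$, or $U_i-U_j$ for some $i\in S$ and $j\notin S$. Hence $T_l$ divides $C_S(U_1,\dots,U_n)$, and $T_l^m$ divides $P(U_1,\dots,U_n)$. This holds for every term and every $l$.
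\end{proof}

\subsection{Reduction modulo two}\label{ss:23}
For a field $K$, let $\grt(K)$ be the Grothendieck--Teichm\"uller Lie algebra as defined in \cite{W}. It consists of the Lie polynomials $\psi(x,y)$ over $K$ that satisfy the additive form of \eqref{eq:pent} together with
\begin{gather*}
\psi(x,y)+\psi(y,x)=0,\qquad\psi(x,y)+\psi(y,-x-y)+\psi(-x-y,x)=0,\\
[x,\psi(x,y)]=[x+y,\psi(-x-y,y)].
\end{gather*}
Over $\Q$ and in weight at least $3$, the pentagon implies the other three equations (\cite[Theorem 3]{Fu} and \cite[Proposition 5.7]{Dr}). An integral element of $\grt(\Q)$ reduces modulo $2$ to an element of $\grt(\F_2)$ (\cite[\S1.1]{W}). The {\it Ihara bracket} is the Lie bracket
\[
\{f,g\}:=[f,g]+D_f(g)-D_g(f),
\]
where $D_f$ is the derivation with $D_f(x)=0$ and $D_f(y)=[y,f]$.

\begin{thm}[{\cite[Theorem 1.3]{W}}]\label{thm:W}
Under the Ihara bracket, $\grt(\F_2)$ is freely generated by $\sigma_3:=[x+y,[x,y]]$ and $\sigma_{2j+3}:=\{[x,y],\sigma_{2j+1}\}$ for $j\geq1$.
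\end{thm}

We use the following consequence only as a tool. Spanning statements of this kind were conjectured by Chapoton (\cite{Ch}). The homomorphism in the proof is modelled on one in \cite[\S4.2]{W}.

\begin{prop}\label{prop:small}
Every coefficient of $\Phi$ of weight $k\geq1$ lies in the $\Q$-span $B_k$ of the numbers $I(T_1^{a_1}\cdots T_r^{a_r})$ with $a_i\in\{1,2\}$ and $\sum_i(a_i+1)=k$.
\end{prop}

\begin{proof}
We first work over $\F_2$. Let $\pi$ be the algebra endomorphism of $\F_2\langle y_0,y_1,\dots\rangle$ that kills $y_0$ and fixes the other $y_j$. Let $\mathfrak{m}$ be the space of Lie polynomials $f$ in the $y_j$ with $\pi(f)\in\F_2\langle y_1,y_2\rangle$. Since $D_f$ commutes with $\ad_x$ and $2=0$, we have
\begin{gather*}
D_f(y_0)=[y_0,f],\qquad D_f(y_1)=[y_1,f]+[y_0,\ad_x f],\\
D_f(y_2)=[y_2,f]+[y_0,\ad_x^2f].
\end{gather*}
The first equation shows that $D_f$ preserves $\ker\pi$. The other two then give $\pi(D_fg)=[\pi(g),\pi(f)]$ for $f,g\in\mathfrak{m}$. Hence $\pi(\{f,g\})=[\pi(f),\pi(g)]$, and $\mathfrak{m}$ is closed under the Ihara bracket.

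We have $\pi([x,y])=y_1$ and $\pi(\sigma_3)=y_2$, and these images freely generate a Lie algebra. So $\pi$ is injective on the subalgebra of $\mathfrak{m}$ generated by $[x,y]$ and $\sigma_3$. By Theorem \ref{thm:W}, every non-zero element of $\grt(\F_2)$ therefore has a non-zero coefficient at some word in $y_1,y_2$. The same holds for $\grt(\Q)$, because a non-zero element can be scaled to be integral with non-zero reduction.

We now argue by induction on $k$. There is nothing to prove for $k=1$. Let $k\geq2$, and let $\lambda\colon\mathbb{R}\to\Q$ be a $\Q$-linear form vanishing on $B_k$. Apply $\lambda$ to the coefficients of the weight $k$ part of $\Phi$, and call the result $\psi$. It suffices to show that $\psi=0$.

The shuffle product gives $B_iB_j\subset B_{i+j}$. So by the induction hypothesis, $\lambda$ kills every product of total weight $k$ of two or more coefficients of $\Phi$ of positive weight. As $\Phi$ is group-like and satisfies \eqref{eq:pent}, it follows that $\psi$ is a Lie polynomial satisfying the additive pentagon equation. Thus $\psi\in\Q y_1$ if $k=2$, and $\psi\in\grt(\Q)$ if $k\geq3$. By the choice of $\lambda$, all coefficients of $\psi$ at words in $y_1,y_2$ vanish. Hence $\psi=0$.
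\end{proof}

\section{Main results}\label{sec:3}
In \S\ref{ss:31} we treat large weights without increasing the depth. In \S\ref{ss:32} we combine this with Proposition \ref{prop:small} to prove the main theorem.

\subsection{Elimination of small exponents}\label{ss:31}
The next lemma is a special case of a standard fact on box splines, due to Dahmen and Micchelli (\cite{DM}). We include its short proof.

\begin{lem}\label{lem:cut}
Let $m,n\geq1$ and $M:=mn(n+1)/2$. The ideal of $\Q[T_1,\dots,T_n]$ generated by the polynomials $C_S^m$ with $S\neq\emptyset$ contains every homogeneous polynomial of degree greater than $M-n$.
\end{lem}

\begin{proof}
Consider the graph on $\{0,1,\dots,n\}$ with $m$ edges between each pair of vertices. It has $M$ edges. To an edge $e$ joining $i<j$ we attach the linear form $\ell_e:=T_j-T_i$, where $T_0:=0$. For a set $E$ of edges, put $\ell_E:=\prod_{e\in E}\ell_e$.

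We show that $\ell_EQ$ lies in the ideal whenever $Q$ is homogeneous and $|E|+\deg Q>M-n$. The lemma is the case $E=\emptyset$. We use descending induction on $|E|$.

Suppose that removing $E$ disconnects the graph, as it does when $|E|=M$. Let $S$ be a component not containing $0$. Then $E$ contains all edges leaving $S$, so $C_S^m$ divides $\ell_E$.

Otherwise the remaining edges contain a spanning tree. Then $|E|\leq M-n$, so $\deg Q\geq1$. Moreover the $\ell_e$ with $e\notin E$ span all linear forms. Hence $Q=\sum_{e\notin E}\ell_eQ_e$ with $Q_e$ homogeneous of degree $\deg Q-1$. The induction hypothesis applies to each $\ell_{E\cup\{e\}}Q_e$.
\end{proof}

\begin{thm}\label{thm:large}
Let $m,n\geq1$ and $k>mn(n+1)/2$. For every homogeneous $P\in\Q[T_1,\dots,T_n]$ of degree $k-n$, there is a homogeneous $Q$ of the same degree, divisible by $(T_1\cdots T_n)^m$, such that
\[
I(P)\equiv I(Q)\pmod{N_{k,n}}.
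\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:cut} we can write $P=\sum_{S\neq\emptyset}R_S$, where $R_S$ is homogeneous of degree $k-n$ and divisible by $C_S^m$. Put $Q:=\sum_S(R_S)^S$. The congruence follows from Proposition \ref{prop:cong}, and the divisibility from Lemma \ref{lem:div}.
\end{proof}

The proof is constructive and does not use \S\ref{ss:23}. Taking $m=1$ and applying Proposition \ref{prop:des}, we obtain
\begin{equation}\label{eq:step}
V_{k,n}\subset\cD_n+N_{k,n}\qquad\text{for }k>n(n+1)/2 .
\end{equation}

\begin{cor}\label{cor:large}
Every MZV of depth $n$ and weight $k>n(n+1)/2$ is a $\Q$-linear combination of desingularized values of depth at most $n$ and of products of two MZVs whose depths add up to at most $n$.
\end{cor}

\begin{proof}
Apply \eqref{eq:step} in the depths $n,n-1,\dots,1$, and note that $V_{k,0}=0$.
\end{proof}

\subsection{An equivalence between desingularized values and MZVs}\label{ss:32}

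\begin{thm}\label{thm:main}
For $n\in\mathbb{N}$, we have $\cD_n\subset\cZ_n\subset\cD_{d(n)}$. In particular, the desingularized values at positive integers span the algebra of all MZVs.
\end{thm}

\begin{proof}
The first inclusion is in Proposition \ref{prop:des}. For the second, write $d(n)=\lfloor n\rho(n)\rfloor$, where $\rho(n)=1$ for $n\leq4$ and $\rho(n)=(n+1)/4$ for $n\geq5$. Since $\rho$ is non-decreasing, so is $d$, and $d(p)+d(q)\leq d(p+q)$. We prove by induction on $n$ that $V_{k,n}\subset\cD_{d(n)}$ for all $k\geq1$. The case $n=0$ is trivial.

Suppose that $k>n(n+1)/2$. By the induction hypothesis and Proposition \ref{prop:des},
\[
N_{k,n}\subset\cD_{d(n-1)}+\sum_{\substack{p+q\leq n\\p,q\geq1}}\cD_{d(p)}\cD_{d(q)}\subset\cD_{d(n)}.
\]
So the claim follows from \eqref{eq:step}.

Suppose that $k\leq n(n+1)/2$. Each generator of $B_k$ has at most $k/2$ variables. So Propositions \ref{prop:small} and \ref{prop:des} give $V_{k,n}\subset B_k\subset\cD_{\lfloor k/2\rfloor}$. We have $\lfloor k/2\rfloor\leq d(n)$ except when $(n,k)=(4,10)$. In that case the only generator of $B_{10}$ with five variables is
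\[
I(T_1T_2T_3T_4T_5)=\frac{\zeta(2)^5}{5!}\in\Q\,\zeta(10)\subset\cD_1 .
\]
Hence $B_{10}\subset\cD_4$.
\end{proof}

\begin{example}
Let $n=2$ and $a\geq2$. We have $T_2^a=T_2^{a-1}(T_2-T_1)+T_1T_2^{a-1}$, and the first term is divisible by $C_{\{2\}}$. By Example \ref{ex:two},
\[
a!\,\zeta(1,a+1)=I(T_2^a)\equiv I(T_1^{a-1}T_2+T_1T_2^{a-1})=(a-1)!\,\zeta(2)\zeta(a)\equiv0
\]
modulo $N_{a+2,2}$. This recovers Euler's theorem that $\zeta(1,a+1)$ is a polynomial in single zeta values. Next, $48P_{(3,5)}=T_1^2T_2^4-2T_1T_2^5+T_2^6$. Removing $T_2^6$ as above and using \eqref{eq:top}, we find
\[
\zeta(3,5)\equiv\frac18\,\zd(3,5)-\frac38\,\zd(2,6)
\]
modulo polynomials in single zeta values.
\end{example}

We expect that $\cZ_n=\cD_n$ for every $n$, but we have proved this only for $n\leq4$. By \eqref{eq:step}, once the equality is known in depths below $n$, it remains to check it in depth $n$ for the finitely many MZVs of weight at most $n(n+1)/2$. Our method does not address the comparison with renormalizations of harmonic type asked for in \cite[Question 4.8]{FKMT}.

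\end{document}
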